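\documentclass[aps,prd,nofootinbib,amsmath,amssymb,10pt]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title{Exact $N$-dimensional charged black holes with spherical and hyperbolic horizons\\ in general $f(\mathbb{Q})$ gravitational theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact charged black holes of Maxwell-$f(\Q)$ gravity for an arbitrary function $f$, in every dimension $N\geq4$, with spherical or hyperbolic horizons as well as flat ones. The metric follows from one algebraic equation and one quadrature. The new ingredient is an explicit, real, flat and torsion-free connection that has less symmetry than the metric and is smooth across the future horizon. For spherical horizons it is defined to the future of an arbitrary advanced time, and we prove that it cannot be made stationary. For $f=\Q+\frac12\alpha\Q^2-2\Lambda$ the solutions need no tuning of $\Lambda$ and tend to the Reissner-Nordstr\"om family as $\alpha\to0$. They contain Nashed's toroidal black hole as a special case. Under mild assumptions we show that timelike and null geodesics are complete if and only if $\int_0f_\Q\,dr$ diverges. In four dimensions, the asymptotically flat solution of the quadratic theory with $\alpha<0$ has this property, for any mass, exactly when its charge obeys $q^2>4|\alpha|$. A function $f$ of Born-Infeld type gives anti-de Sitter black holes with bounded curvature in which all geodesics are complete.
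\end{abstract}
\maketitle

\section{Introduction}\label{S1}

General relativity (GR) can be written in terms of curvature, torsion or non-metricity \cite{Nester,Trinity}. The three Lagrangians differ by boundary terms, and the equivalence is lost once they are replaced by nonlinear functions. The non-metricity formulation then becomes $f(\Q)$ gravity \cite{CGR,Review}, a close relative of the torsional $f(\mathbb{T})$ theory. Its variables are a metric and a flat torsion-free connection. A black hole solution must specify both, and finding a suitable connection is the main difficulty.

For flat horizons the connection can be set to zero in the natural coordinates. In this setting Nashed \cite{Nashed} found a charged anti-de Sitter (AdS) black hole of the theory $f=\Q+\frac12\alpha\Q^2-2\Lambda$ in $N$ dimensions. It requires $\Lambda=1/(12\alpha)$ and has no GR limit. Its central singularity is milder than in GR, and Ref.~\cite{Nashed} asks whether it is weak in the sense of Tipler and Kr\'olak \cite{Tipler,Clarke} and whether geodesics can be continued. Other functions $f$ were treated in \cite{Nashed2}, and three-dimensional solutions and their geodesics in \cite{NashedEid}. The corresponding $f(\mathbb{T})$ solutions are known for quadratic $f$ \cite{Capozziello,Awad,Awad2} and, through the work of Azreg-A\"inou \cite{Azreg}, for generic $f$ in any dimension.

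Less is known for curved horizons. A connection that vanishes in the usual spherical coordinates forces $f$ to be linear or $\Q$ to be constant \cite{Wang}; topological black holes with constant $\Q$ are given in \cite{Calza}. D'Ambrosio, Fell, Heisenberg and Kuhn \cite{DAmbrosio} classified the stationary, spherically symmetric connections. This class has produced perturbative solutions, and exact ones for power-law $f$ \cite{DAmbrosio,Dimakis}. In four-dimensional $f(\mathbb{T})$ gravity, Bahamonde, Golovnev, Guzm\'an, Levi Said and Pfeifer \cite{Bahamonde} found a simpler branch with exact vacuum solutions, but its tetrad is complex. Wu, Ren, Yang, Hu and Saridakis \cite{Wu} examined the static, spherically symmetric connections and concluded that this branch has no counterpart in $f(\Q)$ gravity.

Here we keep the symmetry of the metric and of $\Q$, and give up that of the connection. This yields three results.
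\begin{enumerate}
\item Explicit real connections reduce the Maxwell-$f(\Q)$ equations with a spherical or hyperbolic horizon to an algebraic equation and a quadrature, for every $f$ and $N\geq4$ (Theorem~\ref{T1}). To our knowledge these are the first explicit black holes of general $f(\Q)$ gravity with a curved horizon and non-constant $\Q$.
\item The neutral spherical metrics with $N=4$ are those of the complex branch of \cite{Bahamonde}. That branch is therefore realized by real $f(\Q)$ fields, although by no stationary connection (Proposition~\ref{P1}).
\item A necessary and sufficient condition decides causal geodesic completeness (Theorem~\ref{T2}). We use it to answer the question of \cite{Nashed} and to find complete spherical black holes in the quadratic theory. We also give black holes with no curvature singularity (Theorem~\ref{T3}).
\end{enumerate}
Flat horizons are included for comparison. In view of \cite{Azreg}, we claim no novelty for their integrability.

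Section~\ref{S2} fixes the field equations, and Section~\ref{S3} constructs the connections. The charged solutions are derived in Section~\ref{S4}, and their singularities are studied in Section~\ref{S5}. Section~\ref{S6} treats horizons and temperature. Section~\ref{S7} summarizes the results and their limits.

\section{$f(\Q)$-gravitational theory}\label{S2}

We use the signature $(-,+,\dots,+)$. Let $\Gamma$ be a flat torsion-free connection with derivative $\nabla$. Let $\tilde\Gamma$, $\tilde\nabla$, $\Box$, $R$ and $G_{\mu\nu}$ refer to the Levi-Civita connection. Define
\begin{equation}
C^\alpha{}_{\mu\nu}=\tilde\Gamma^\alpha{}_{\mu\nu}-\Gamma^\alpha{}_{\mu\nu},\qquad C_\mu=C^\alpha{}_{\mu\alpha},\qquad \mathcal B^\alpha=g^{\mu\nu}C^\alpha{}_{\mu\nu}-C^\alpha .
\end{equation}
The non-metricity scalar and the non-metricity conjugate are
\begin{align}
\Q&=g^{\mu\nu}\left(C^\alpha{}_{\beta\mu}C^\beta{}_{\nu\alpha}-C_\alpha C^\alpha{}_{\mu\nu}\right)=R-\tilde\nabla_\alpha\mathcal B^\alpha,\label{Qdef}\\
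2P^\alpha{}_{\mu\nu}&=C^\alpha{}_{\mu\nu}-\delta^\alpha_{(\mu}C_{\nu)}-\tfrac12g_{\mu\nu}\mathcal B^\alpha.\label{Pdef}
\end{align}
The action is
\begin{equation}
S=\frac1{16\pi G}\int d^Nx\sqrt{-g}\,\left[f(\Q)-F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
where $f$ is smooth on an open interval and includes the cosmological term. With $\phi=f_\Q$, the field equations are \cite{Review,DAmbrosio}
\begin{align}
\mathcal E_{\mu\nu}\equiv\phi G_{\mu\nu}+\tfrac12(\phi\Q-f)g_{\mu\nu}+2P^\alpha{}_{\mu\nu}\partial_\alpha\phi&=2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\label{E1}\\
\nabla_\mu\nabla_\nu\left(\sqrt{-g}\,\phi P^{\mu\nu}{}_\alpha\right)&=0,\label{E2}
\end{align}
together with $dF=0$ and $\tilde\nabla_\mu F^{\mu\nu}=0$.

Every chart defines a flat torsion-free connection by the condition $\Gamma=0$, the coincident gauge. If $\sqrt{-g}$ is constant in that chart, then
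\begin{equation}\label{uni}
C_\mu=0,\qquad \mathcal B^\alpha=-\partial_\beta g^{\alpha\beta}=-\Box x^\alpha,\qquad \Q=R+\partial_\alpha\partial_\beta g^{\alpha\beta}.
\end{equation}

\section{Static line element and adapted connections}\label{S3}

Put $d=N-2\geq2$. Let $\sigma$ be the $d$-dimensional metric of constant curvature $k=0,\pm1$, and let $\kappa=kd(d-1)$. We write the static line element in ingoing form,
\begin{equation}\label{le}
ds^2=-h(\lambda)\,dv^2+2\,dv\,d\lambda+r(\lambda)^2\sigma_{ij}dy^idy^j .
\end{equation}
A dot denotes $d/d\lambda$. Define $u(\lambda)$ by $du=r^dd\lambda$, so that the volume form is $du\wedge dv\wedge\vol_\sigma$.

We call a chart $(u,X^0,\dots,X^d)$ \emph{adapted} if $\sqrt{-g}$ is constant in it and
\begin{equation}\label{Delta}
\Delta\equiv\sum_{A,B=0}^{d}\frac{\partial^2g^{AB}}{\partial X^A\partial X^B}=0 .
\end{equation}
The first condition says that $dX^0\wedge\dots\wedge dX^d$, restricted to the surfaces $u=\mathrm{const}$, is a fixed multiple of $dv\wedge\vol_\sigma$.

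\begin{lemma}\label{L1}
Let $\Gamma$ vanish in an adapted chart. Then
\begin{equation}\label{QZ}
\Q=\frac{\kappa}{r^2}+Z,\qquad Z=\frac{d\,\dot h\dot r}{r}+\frac{d(d-1)h\dot r^2}{r^2}.
\end{equation}
The connection equation \eqref{E2} holds for every $f$, and
\begin{equation}\label{Pterm}
2P^\alpha{}_{\mu\nu}\partial_\alpha\phi=-\frac{\dot\phi}{r^d}\left(\tilde\nabla_\mu\tilde\nabla_\nu u-\tfrac12g_{\mu\nu}\Box u\right).
\end{equation}
\end{lemma}

\begin{pf}
Both $g^{uu}=hr^{2d}$ and $\Box u=r^d\dot h+2d\,hr^{d-1}\dot r$ depend on $u$ alone, and $\Box u=\partial_ug^{uu}$. By \eqref{uni} we also have $\Box u=\partial_ug^{uu}+\partial_Ag^{uA}$. Hence $\partial_Ag^{uA}=0$ and
\begin{equation}
\partial_\alpha\partial_\beta g^{\alpha\beta}=\partial_u\Box u+\Delta
=\ddot h+\frac{d\,\dot h\dot r}{r}+\frac{2d\,(h\dot r)^{\displaystyle\cdot}}{r}+\frac{2d(d-1)h\dot r^2}{r^2}+\Delta .
\end{equation}
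Adding $R=-\ddot h-2d\,(h\dot r)^{\displaystyle\cdot}/r+d(d-1)(k-h\dot r^2)/r^2$ and setting $\Delta=0$ gives \eqref{QZ}. In particular $\phi=\phi(u)$. Equation \eqref{Pterm} now follows from \eqref{Pdef}, \eqref{uni} and $C^u{}_{\mu\nu}=-\tilde\nabla_\mu\tilde\nabla_\nu u$.

For the connection equation we use $g^{\beta(\nu}C^{\mu)}{}_{\beta\alpha}=-\frac12\partial_\alpha g^{\mu\nu}$, which gives
\begin{align}
4\partial_\mu\partial_\nu(\phi P^{\mu\nu}{}_\alpha)
&=\partial_\alpha\partial_\mu(\phi\,\partial_\nu g^{\mu\nu})-\partial_\mu\partial_\nu(\phi\,\partial_\alpha g^{\mu\nu})\nonumber\\
&=\phi_{,uu}\left(\delta^u_\alpha\Box u-\partial_\alpha g^{uu}\right)+\phi_{,u}\left(\delta^u_\alpha\,\partial_\mu\partial_\nu g^{\mu\nu}-\partial_\alpha\Box u\right)=\Delta\,\partial_\alpha\phi .
\end{align}
This vanishes by \eqref{Delta}.
\end{pf}

The coordinates $X^A$ do not appear in \eqref{QZ} or \eqref{Pterm}. The field equations therefore keep the full symmetry of the metric even if the chart breaks it. It remains to find adapted charts.

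Let $J$ be the generator of rotations in the $(X^1,X^2)$ plane. It is antisymmetric and $\tr J^2=-2$. The idea is to start from volume-preserving coordinates and to cancel their $\Delta$ by a position-dependent rotation. (Time-dependent linear changes of the coincident coordinates have also been used in cosmology \cite{Remnant}.)

\begin{lemma}\label{L2}
The following charts are adapted, and they are smooth at the zeros of $h$.

(a) For $k=0$, take $X=(v,y^1,\dots,y^d)$ with Cartesian $y^i$.

(b) For $k=-1$, write $\sigma=dz^2+e^{2z}\sum_{i=1}^{d-1}dx_i^2$ and take
\begin{equation}\label{hyp}
X=e^{(d-1)zJ}\left(e^{(d-1)z},\,v,\,x_1,\dots,x_{d-1}\right)^{\!\top}.
\end{equation}
This chart covers all $v$, all $\lambda$ and the whole hyperbolic space.

(c) For $k=1$, let $n\in S^d\subset\mathbb R^{d+1}$ and $c=d(d+1)/2$. Take any interval of $\lambda$ on which $h/r^2$ is bounded above. Choose $\omega>0$ with $\omega^2>c\,\sup(h/r^2)$, choose any $v_0$, and set
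\begin{equation}\label{sph}
X=(v-v_0)^{\frac1{d+1}}\,e^{[\omega v+s(\lambda)]J}\,n,\qquad
\dot s=-\frac{c}{r^2\left(\omega+\sqrt{\omega^2-ch/r^2}\right)} .
\end{equation}
This chart covers that interval, all $v>v_0$ and the whole sphere.
\end{lemma}

\begin{pf}
Let $V=\partial_vX$ and $W=\partial_\lambda X$. The inverse of \eqref{le} gives
\begin{equation}\label{gAB}
g^{AB}=2V^{(A}W^{B)}+hW^AW^B+r^{-2}\sigma^{ij}\partial_iX^A\partial_jX^B .
\end{equation}
There is no term $V^AV^B$, because $v$ is a null coordinate. The derivatives in \eqref{Delta} are taken at fixed $u$, so they do not act on $h$, $r$ or $\dot s$. For vector fields $Y_1,Y_2$ of constant divergence, with Jacobian matrices $DY_1,DY_2$, we have
\begin{equation}\label{id}
\partial_A\partial_B(Y_1^AY_2^B)=\tr(DY_1\,DY_2)+\dv Y_1\,\dv Y_2 .
\end{equation}

Case (a) is immediate.

In case (b), $X$ is a diffeomorphism onto $X^0>0$, and $d^{d+1}X=\pm(d-1)\,dv\wedge\vol_\sigma$. Here $W=0$. The fields $e^{-z}\partial_{x_i}X$ depend only on $X^0$ and have no $X^0$ component, so they do not contribute to $\Delta$. The field $\partial_zX$ is linear in $X$, with matrix $(d-1)[\mathrm{diag}(1,0,\dots,0)+J]$. By \eqref{id},
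\begin{equation}
r^2\Delta=(d-1)^2\left[(1-2)+1\right]=0 .
\end{equation}

In case (c), $X$ is a diffeomorphism onto $\mathbb R^{d+1}\setminus\{0\}$ at each $\lambda$, with $v-v_0=|X|^{d+1}$. Rotating each sphere $|X|=\mathrm{const}$ preserves volume, so $d^{d+1}X=dv\wedge\vol_\sigma/(d+1)$. We have
\begin{equation}
V=\frac{X}{(d+1)|X|^{d+1}}+\omega JX,\qquad W=\dot s\,JX,\qquad
\sigma^{ij}\partial_iX^A\partial_jX^B=|X|^2\delta^{AB}-X^AX^B .
\end{equation}
Both $V$ and $W$ are divergence-free. The radial part of $V$ is a gradient, so its Jacobian is symmetric and has zero trace against $J$. Thus $\tr(DV\,DW)=-2\omega\dot s$ and $\tr(DW\,DW)=-2\dot s^2$. Finally, $\partial_A\partial_B(|X|^2\delta^{AB}-X^AX^B)=-d(d+1)$. Altogether
\begin{equation}
\Delta=-2\left(h\dot s^2+2\omega\dot s+\frac{c}{r^2}\right).
\end{equation}
The function $\dot s$ in \eqref{sph} is the root of this expression that stays smooth at $h=0$.
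\end{pf}

The restriction in (c) is mild. For flat or AdS asymptotics, $h/r^2$ is bounded on every half-line $r\geq r_1$ contained in the domain of the metric. A single connection then covers, for $v>v_0$, the exterior, the event horizon and the interior down to $r_1$, including any inner horizon there.

\section{Charged black hole solutions}\label{S4}

A prime denotes $d/dr$.

\begin{theorem}\label{T1}
Let $N\geq4$, $k\in\{0,\pm1\}$ and $q,m\in\mathbb R$. Let $\Q(r)$ be a smooth solution, on an interval of $r>0$, of
\begin{equation}\label{master}
f(\Q)-2\left(\Q-\frac\kappa{r^2}\right)f_\Q(\Q)=\frac{2q^2}{r^{2d}},
\end{equation}
with $\phi(r)=f_\Q(\Q(r))>0$. Define
\begin{equation}\label{hsol}
h(r)=\frac1{r^{d-1}}\left[\frac1d\int r^d\phi^2\left(\Q-\frac\kappa{r^2}\right)dr-m\right].
\end{equation}
Then the fields
\begin{equation}\label{sol}
ds^2=-h\,dv^2+2\phi\,dv\,dr+r^2\sigma_{ij}dy^idy^j,\qquad F=\frac{q\,\phi}{r^d}\,dv\wedge dr,
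\end{equation}
with $d\lambda=\phi\,dr$ and the connection of Lemma~\ref{L2}, solve all the Maxwell-$f(\Q)$ equations. Their non-metricity scalar is $\Q(r)$.

Conversely, consider a solution of the form \eqref{le} with a radial electric field, $\dot r\neq0$, $\phi>0$, and $\Gamma=0$ in an adapted chart. Up to a constant rescaling of $v$, it is given by \eqref{master}--\eqref{sol}.
\end{theorem}

\begin{pf}
For a radial electric field, Maxwell's equations give $F=qr^{-d}dv\wedge d\lambda$. Let $a,b$ refer to $(v,\lambda)$. The right side of \eqref{E1} has the components $-q^2r^{-2d}g_{ab}$ and $q^2r^{-2d}g_{ij}$.

Put $\Pi_{ab}=\partial_a\lambda\,\partial_b\lambda-hg_{ab}$. Using $\tilde\nabla_a\tilde\nabla_b\lambda=\frac12\dot hg_{ab}$, the warped-product formulas give
\begin{align}
G_{ab}&=-\frac{d\,\ddot r}{r}\Pi_{ab}+\frac12\left(Z-\frac\kappa{r^2}\right)g_{ab},\nonumber\\
G_{ij}&=\left[\frac{\ddot h}2+\frac{(d-1)(h\dot r)^{\displaystyle\cdot}}{r}-\frac{(d-1)(d-2)(k-h\dot r^2)}{2r^2}\right]g_{ij},\nonumber\\
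\tilde\nabla_a\tilde\nabla_bu-\tfrac12g_{ab}\Box u&=d\,r^{d-1}\dot r\,\Pi_{ab},\nonumber\\
\tilde\nabla_i\tilde\nabla_ju-\tfrac12g_{ij}\Box u&=-r^d\left[\frac{\dot h}2+\frac{(d-1)h\dot r}{r}\right]g_{ij}.\label{comp}
\end{align}
The mixed components vanish. By Lemma~\ref{L1}, $\mathcal E_{ai}=0$ and
\begin{align}
\mathcal E_{ab}&=-\frac dr(\phi\dot r)^{\displaystyle\cdot}\,\Pi_{ab}+\left(\phi Z-\frac f2\right)g_{ab},\\
\mathcal E_{ij}&=e\,g_{ij},\qquad e=\frac{(\phi\dot h)^{\displaystyle\cdot}}2+\frac{(d-1)(\phi h\dot r)^{\displaystyle\cdot}}r-\frac{(d-1)(d-2)\phi(k-h\dot r^2)}{2r^2}+\frac{\phi\Q-f}2 .
\end{align}
The tensors $\Pi_{ab}$ and $g_{ab}$ are linearly independent. The $ab$ equations are therefore equivalent to \eqref{master} and $\phi\dot r=\mathrm{const}$. Rescaling $v$ and $\lambda$ inversely, we set $\phi\dot r=1$. With $U=r^{d-1}h$, Eq.~\eqref{QZ} then reads
\begin{equation}\label{Up}
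U'=\frac1d\,r^d\phi^2Z,\qquad Z=\Q-\frac{\kappa}{r^2},
\end{equation}
which is equivalent to \eqref{hsol}.

It remains to check the angular equation. Differentiating \eqref{master} and using $\Q'=Z'-2\kappa/r^3$ gives
\begin{equation}\label{mono}
(\phi^2Z)'=\frac{4d\,q^2\phi}{r^{2d+1}}-\frac{2\kappa\phi^2}{r^3}.
\end{equation}
With $\phi\dot r=1$ and \eqref{Up},
\begin{equation}
e=\frac{U''}{2\phi r^{d-1}}-\frac{(d-2)\kappa\phi}{2d\,r^2}+\frac{\phi\Q-f}2
=\phi Z-\frac f2+\frac{r(\phi^2Z)'}{2d\,\phi}+\frac{\kappa\phi}{d\,r^2}.
\end{equation}
By \eqref{master} and \eqref{mono} this equals $q^2/r^{2d}$, as required.
\end{pf}

Where $h\neq0$, the substitution $dv=dt+\phi\,dr/h$ gives the static form $-h\,dt^2+\phi^2dr^2/h+r^2\sigma$.

Equation \eqref{master} is solvable for any theory with a nondegenerate vacuum. Suppose that $f=2\Q f_\Q$, $f_\Q=\phi_\infty>0$ and $f_\Q+2\Q f_{\Q\Q}\neq0$ at some value $\Q_\infty$. The implicit function theorem in the variable $r^{-2}$ gives a unique solution tending to $\Q_\infty$ at infinity. If $\Q_\infty>0$, then $h\sim\phi_\infty^2\Q_\infty r^2/[d(d+1)]$, which is AdS behavior. If $\Q_\infty=0$ and $k=1$, then $Z\sim\kappa/r^2$ and $h\to\phi_\infty^2$. In both cases $U'>0$ at large $r$. Every sufficiently large radius is therefore a nondegenerate event horizon for one value of $m$.

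\subsection{The quadratic theory}

For $f=\Q+\frac12\alpha\Q^2-2\Lambda$ we have $\Q=(\phi-1)/\alpha$. Put $b=1+\alpha\kappa/r^2$ and $\delta=1-12\alpha\Lambda$. Equation \eqref{master} becomes
\begin{equation}\label{quad}
3\phi^2-4b\phi+\frac{4-\delta}3+\frac{4\alpha q^2}{r^{2d}}=0 .
\end{equation}
The root connected to GR is
\begin{equation}\label{phiq}
\phi=\frac{2b+\sqrt D}3,\qquad D=4b^2-4+\delta-\frac{12\alpha q^2}{r^{2d}} .
\end{equation}
The constants $\alpha$, $\Lambda$, $m$ and $q$ are independent. As $\alpha\to0$ we find $\phi\to1$ and $\Q\to2\kappa/r^2-2\Lambda-2q^2/r^{2d}$, so that
\begin{equation}
h\to k-\frac m{r^{d-1}}+\frac{2q^2}{d(d-1)r^{2d-2}}-\frac{2\Lambda r^2}{d(d+1)} .
\end{equation}
This is the Reissner-Nordstr\"om-(A)dS family.

For $N=4$, $k=1$ and $\Lambda=0$ the metric is asymptotically flat:
\begin{equation}
\phi=1+\frac{4\alpha}{r^2}+O(r^{-4}),\qquad h=1-\frac mr+\frac{q^2-4\alpha}{r^2}+O(r^{-4}).
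\end{equation}
For $N\geq5$ we still have $h\to1$, but the $\alpha$ correction decays more slowly than the mass term.

The solution of \cite{Nashed} is the case $k=0$, $\delta=0$, $\alpha<0$. The two roots of \eqref{quad} are then $\phi=\frac23(1+\xi)$, where $\xi=\sqrt{3|\alpha|}\,q/r^d$ and $q$ takes either sign. Here $\Q=(1-2\xi)/(3|\alpha|)$. Since $(1+\xi)^2(1-2\xi)=1-3\xi^2-2\xi^3$, Eq.~\eqref{hsol} gives
\begin{equation}\label{old}
\frac94h=\frac{r^2}{3d(d+1)|\alpha|}-\frac{M}{r^{d-1}}+\frac{3q^2}{d(d-1)r^{2d-2}}+\frac{2\sqrt{3|\alpha|}\,q^3}{d(2d-1)r^{3d-2}},\qquad M=\frac{9m}4 .
\end{equation}
This is the metric function of \cite{Nashed}, whose monopole parameter is $q/(d-1)$.

\subsection{The spherical connection cannot be stationary}

Take $N=4$, $k=1$, $q=0$, and write the static metric as $-A^2dt^2+B^2dr^2+r^2\sigma$. Our equations become
\begin{equation}
\Q=\frac{2[2rA'+A(1+B^2)]}{r^2AB^2},\qquad AB\propto f_\Q,\qquad f=\frac{4(2rA'+A)}{r^2AB^2}f_\Q .
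\end{equation}
Up to the sign convention for the scalar, these are the equations of the complex $f(\mathbb T)$ branch of \cite{Bahamonde}; see Eqs.~(82) and (83) of \cite{Wu}. The next result explains why they do not arise from symmetric connections. It does not assume that the connection is spherically symmetric.

\begin{proposition}\label{P1}
Take a solution \eqref{sol} with $k=1$, and a radius $r_1$ with $\phi'(r_1)\neq0$. Let $\Gamma$ be any smooth flat torsion-free connection on a neighborhood of a sphere $\{v=v_1,\ r=r_1\}$. If $\Gamma$ has non-metricity scalar $\Q(r)$ and satisfies \eqref{E1}, then it is not invariant under $\partial_v$.
\end{proposition}

\begin{pf}
Put $H_{\mu\nu}=\nabla_\mu\nabla_\nu u-\partial_{(\mu}u\,C_{\nu)}$. From \eqref{Pdef},
\begin{equation}
2P^\alpha{}_{\mu\nu}\partial_\alpha u=-\left(\tilde\nabla_\mu\tilde\nabla_\nu u-\tfrac12g_{\mu\nu}\Box u\right)+H_{\mu\nu}-\tfrac12g_{\mu\nu}H^\alpha{}_\alpha .
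\end{equation}
Equation \eqref{E1} already holds with \eqref{Pterm}. Since $\phi'\neq0$ and $N>2$, it follows that $H_{\mu\nu}=0$ near $r_1$.

Shrink the neighborhood to a rectangle times $S^d$, which is simply connected. The affine coordinates of $\Gamma$ then define a local diffeomorphism $x$ into $\mathbb R^N$. In these coordinates $C_\mu=-2\partial_\mu\ln\ell$, where $\ell=(-g)^{-1/4}$. Contracting $H_{\mu\nu}=0$ with a vector tangent to a level set of $u$ shows that $\ell\,\partial_\nu u$ is constant on that set. Hence
\begin{equation}
\ell\,du=\beta_\nu(u)\,dx^\nu,\qquad \beta_\nu(u)\,x^\nu=\chi(u)
\end{equation}
for some functions $\beta_\nu$ and $\chi$. Differentiating the second relation gives $\ell=\chi_{,u}-\beta_{\nu,u}x^\nu$.

The level set $r=r_1$ is thus mapped into a hyperplane, on which $\ell$ is an affine function. Its image lies in the convex subset $\Omega=\{\ell>0\}$ of this hyperplane. We have $du\wedge dv\wedge\vol_\sigma=\pm\ell^{-2}d^Nx$. Therefore $dv\wedge\vol_\sigma$ is the pullback of $\mu=\ell^{-1}\mu_0$, where $\mu_0$ is a constant volume form on the hyperplane.

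Suppose that $\partial_v$ preserves $\Gamma$. It is then the pullback of an affine vector field $Y$. This field is tangent to the hyperplane and preserves $\mu$ on an open subset of $\Omega$, and so on all of $\Omega$ by analyticity. The $d$-form $\iota_Y\mu$ is closed on a convex set, so it is exact. Its integral over the immersed sphere must vanish. But that integral is $\int_{S^d}\vol_\sigma\neq0$, a contradiction.
\end{pf}

\section{Singularities and geodesic completeness}\label{S5}

Minimally coupled neutral particles follow the geodesics of the metric. With energy $E$, angular momentum $L$ and affine parameter $\tau$, they obey
\begin{equation}\label{geo}
\left(\frac{d\lambda}{d\tau}\right)^2=E^2-h\left(\epsilon+\frac{L^2}{r^2}\right),
\end{equation}
where $\epsilon=1,0,-1$ in the timelike, null and spacelike cases. In particular, $\lambda$ is an affine parameter of radial light rays. Along them
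\begin{equation}\label{Rll}
R_{\lambda\lambda}=-\frac{d\,\ddot r}r=\frac{d}{r}\,\frac{\phi'}{\phi^3}.
\end{equation}

If $h$ has finitely many zeros, the standard extension of \eqref{le} is obtained by gluing ingoing and outgoing patches and adding a bifurcation surface at each simple zero \cite{Walker}. Completeness below refers to this extension.

In it, a geodesic can be continued as long as $\lambda$ stays in a compact interval. If $E\neq0$, it crosses each horizon transversally in one of the two patches. If $E=0$, it is a complete horizon generator, or else it meets simple zeros at bifurcation surfaces and needs infinite $\tau$ to reach a multiple zero. Only the ends of the range of $\lambda$ have to be examined.

\begin{theorem}\label{T2}
Consider a solution of Theorem~\ref{T1} on $0<r<\infty$ with $q\neq0$. Assume that $\phi\to\phi_\infty>0$ at infinity and that $h>0$ at large $r$. If $k=1$, assume also that $f(\Q(r))$ is bounded above as $r\to0$ and that $h$ has finitely many zeros. Then all timelike and null geodesics are complete if and only if
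\begin{equation}\label{crit}
\int_0^1f_\Q(\Q(r))\,dr=\infty .
\end{equation}
This condition does not involve $m$. When it holds, radial light rays are the only causal geodesics that approach $r=0$.
\end{theorem}

\begin{pf}
For $k\leq0$, Eq.~\eqref{mono} shows that $\phi^2Z$ is strictly increasing. By \eqref{Up}, $h$ has at most two zeros, so the extension is defined in all cases.

If the integral converges, radial light rays reach $r=0$ at finite affine parameter. The solution cannot be continued there, because $F_{\mu\nu}F^{\mu\nu}=-2q^2/r^{2d}$ diverges.

Assume now \eqref{crit}, so that $\lambda$ ranges over $\mathbb R$. We claim that $U\to+\infty$ as $r\to0$. For $k=1$, Eq.~\eqref{master} gives $-2\phi Z=2q^2r^{-2d}-f\geq q^2r^{-2d}$ at small $r$. Then $-U'\geq q^2\phi/(2d\,r^d)$, which is not integrable at $0$. For $k\leq0$, Eq.~\eqref{mono} gives $(\phi^2Z)'\geq4d\,q^2\phi\,r^{-2d-1}$. Integrating this and then \eqref{Up}, we obtain for $r<1$
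\begin{equation}
U(r)\geq-\mathrm{const}+4q^2\int_r^1dy\,y^d\int_y^1\frac{\phi(x)}{x^{2d+1}}\,dx .
\end{equation}
As $r\to0$ the double integral tends to $(d+1)^{-1}\int_0^1\phi(x)x^{-d}dx=\infty$. This proves the claim.

Thus $h>0$ near both ends. There \eqref{geo} gives $|d\lambda/d\tau|\leq|E|$ for causal geodesics, so neither end is reached at finite $\tau$. Finally, $h\to+\infty$ as $r\to0$. By \eqref{geo}, causal geodesics with $\epsilon=1$ or $L\neq0$ stay away from $r=0$.
\end{pf}

The removal of the center to infinite affine distance is a known way of restoring completeness, for example in Palatini gravity \cite{Olmo}. Theorem~\ref{T2} determines when it occurs for our solutions.

\begin{corollary}\label{C1}
Let $\alpha<0$ and $q\neq0$. The solution \eqref{phiq} exists on $0<r<\infty$ and is causally geodesically complete, for every $m$, in each of the following cases:
\begin{enumerate}
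\item[(i)] $k\leq0$ and $0\leq\delta<1$;
\item[(ii)] $k=1$, $0<\delta\leq1$ and $3|\alpha|q^2\geq(8|\alpha|\kappa/\delta)^d$;
\item[(iii)] $N=4$, $k=1$, $\Lambda=0$ and $q^2>4|\alpha|$.
\end{enumerate}
The bound in (iii) is sharp: for $q^2\leq4|\alpha|$, radial light rays meet unbounded curvature at finite affine parameter.
\end{corollary}

\begin{pf}
We first show that $D>0$ and $\phi>0$ for all $r$. In case (i) this follows from $b\geq1$.

In case (ii), put $r_c^2=8|\alpha|\kappa/\delta$. For $r\geq r_c$ we have $b\geq7/8$ and $D>\delta-8|\alpha|\kappa/r^2\geq0$. For $r\leq r_c$ the $\phi$-independent term of \eqref{quad} is at most $-\delta/3$, so the two roots are real and of opposite sign.

In case (iii), put $x=|\alpha|/r^2$. Then
\begin{equation}\label{D4}
b=1-2x,\qquad D=(1-8x)^2+12\left(\frac{q^2}{|\alpha|}-4\right)x^2 .
\end{equation}
Hence $D>0$ and $3\phi>2-4x+|1-8x|>0$.

As $r\to0$, both $b$ and $\phi$ are $O(r^{-d})$. Equation \eqref{quad} gives $\phi(3\phi-4b)\sim4|\alpha|q^2r^{-2d}$. So $\phi$ is bounded below by a positive multiple of $r^{-d}$, and \eqref{crit} holds.

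The other hypotheses of Theorem~\ref{T2} also hold. The function $f$ is bounded above. At infinity $\Q_\infty=(1-\sqrt\delta)/(3|\alpha|)$, so $h\to+\infty$ if $\delta<1$, and $h\to1$ if $\delta=1$ and $k=1$. The proof that $U\to+\infty$ at $r=0$ did not use the number of zeros. Thus $h$ is analytic and positive near both ends, and it has finitely many zeros.

For sharpness, follow the solution inward from infinity. If $q^2<4|\alpha|$, then \eqref{D4} has a simple zero at some $x<1/8$. There $\phi$ is finite and positive while $\phi'$ diverges. If $q^2=4|\alpha|$, the smooth branch is $\phi=1-4x$, which vanishes at $x=1/4$. In both cases \eqref{Rll} diverges at finite $\lambda$.
\end{pf}

Since $d\geq2$, condition (ii) holds for any fixed $q\neq0$ and $\Lambda\leq0$ once $|\alpha|$ is small enough. A sufficiently small negative quadratic term thus makes the Reissner-Nordstr\"om geometry causally complete in every dimension.

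We can now answer the question of \cite{Nashed} for the solution \eqref{old}.

\emph{Positive monopole parameter.} Corollary~\ref{C1}(i) applies. No timelike or null geodesic reaches $r=0$ at finite affine parameter. None of them needs to be continued, and there is no incomplete causal geodesic to which the criteria of Tipler and Kr\'olak could apply.

\emph{Negative monopole parameter.} Now $\phi$ has a simple zero at a radius $r_s>0$, which radial light rays reach at finite $\lambda$. A transverse Jacobi field that vanishes at $\lambda_1$ has length proportional to $j=r\int_\lambda^{\lambda_1}r^{-2}d\lambda$. At $r_s$ this has a finite nonzero limit, while $\dot j/j\sim1/(r\phi)$ diverges. The area of the ingoing beam stays positive and its expansion tends to $-\infty$. Along these rays the singularity is weak in the sense of Tipler and strong in the sense of Kr\'olak.

\subsection{Black holes with bounded curvature}

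In Corollary~\ref{C1}, $\phi$ is of order $r^{-d}$ and $h$ is of order $r^{2-3d}$ near the center. The curvature still diverges there, and radial spacelike geodesics are incomplete. Both defects can be removed with
\begin{equation}\label{BI}
f=\frac{\sqrt{1+2\gamma\Q}-1}{\gamma}-2\Lambda,\qquad \gamma>0,\qquad w_\infty\equiv1+2\gamma\Lambda\in(0,1).
\end{equation}
This Born-Infeld form was introduced for torsion in \cite{Ferraro} and applied to vacuum black holes in \cite{Boehmer,Bahamonde}. It reduces to GR as $\gamma\to0$. The electromagnetic field remains that of Maxwell.

Here $\Q=(\phi^{-2}-1)/(2\gamma)$ and $f-2\Q\phi=(\phi-1)/\gamma-2\Lambda$. Equation \eqref{master} is therefore linear in $\phi$, and
\begin{equation}\label{BIsol}
\phi=\frac{w}{1+2\gamma\kappa/r^2},\qquad w=w_\infty+\frac{2\gamma q^2}{r^{2d}},\qquad U'=\frac{r^d(1-w\phi)}{2\gamma d}.
\end{equation}
The integrand is rational, so $h$ is elementary in every dimension.

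\begin{theorem}\label{T3}
In the theory \eqref{BI}, take either $k=-1$, any $q$ and $r>r_0=\sqrt{2\gamma d(d-1)}$, or $k=0$, $q\neq0$ and $r>0$. For every $m$, all timelike, null and spacelike geodesics are complete. The scalar $\Q$ and all polynomial invariants of the Riemann tensor are bounded. For $k=-1$, $F_{\mu\nu}F^{\mu\nu}$ is bounded as well.
\end{theorem}

\begin{pf}
Since $\phi\geq w_\infty$, the scalar $\Q$ is bounded. The last statement follows from $r>r_0$. By \eqref{mono}, $h$ has at most two zeros. The Riemann invariants are polynomials in the four sectional curvatures
\begin{equation}
K_1=-\frac{\ddot h}2,\qquad K_2=-\frac{\dot h\dot r}{2r},\qquad K_3=K_2-\frac{h\ddot r}r,\qquad K_4=\frac{k-h\dot r^2}{r^2}.
\end{equation}
It suffices to examine the two ends. At infinity $\lambda\sim w_\infty r$, $h$ is asymptotic to a positive multiple of $r^2$, and the $K_i$ tend to a common negative constant.

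For $k=-1$, put $\rho=r-r_0$. At $\rho=0$, $\phi$ has a simple pole with positive residue, and $U'$ has a simple pole with negative residue. So $\lambda\to-\infty$ logarithmically, and $h=h_1(\rho)\ln\rho+h_2(\rho)$ with $h_1,h_2$ analytic and $h_1(0)<0$. Thus $h$ is positive and of order $|\lambda|$. Moreover $\dot r,\ddot r=O(\rho)$, $\dot h=O(1)$ and $\ddot h=O(\rho\ln\rho)$. Therefore $K_1,K_2,K_3\to0$ and $K_4\to-1/r_0^2$.

For $k=0$, integration of \eqref{BIsol} gives
\begin{equation}
h=\frac{(1-w_\infty^2)r^2}{2\gamma d(d+1)}-\frac m{r^{d-1}}+\frac{2w_\infty q^2}{d(d-1)r^{2d-2}}+\frac{2\gamma q^4}{d(3d-1)r^{4d-2}} .
\end{equation}
As $r\to0$, $|\lambda|$ is of order $r^{1-2d}$, and $h$ is positive and of order $\lambda^2$. Also $\dot h=O(|\lambda|)$, $\ddot h=O(1)$, $\dot r/r=O(|\lambda|^{-1})$ and $\ddot r/r=O(\lambda^{-2})$. All the $K_i$ are again bounded.

In both cases $\lambda$ ranges over $\mathbb R$, and $0<h\leq\mathrm{const}\cdot\lambda^2$ near both ends. There \eqref{geo} gives $(d\lambda/d\tau)^2\leq E^2+\mathrm{const}\cdot\lambda^2$ for every geodesic. Hence $|\lambda|$ grows at most exponentially in $\tau$, and the geodesic is complete.
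\end{pf}

\section{Horizons and Hawking temperature}\label{S6}

We normalize the Killing field as $\phi_\infty^{-1}\partial_v$. Equations \eqref{Up} and \eqref{master} give the temperature of an outer horizon $r_h$ without any integration:
\begin{equation}
T=\frac{h'(r_h)}{4\pi\phi_\infty\phi(r_h)}=\frac{r_h}{8\pi d\,\phi_\infty}\left[f(\Q(r_h))-\frac{2q^2}{r_h^{2d}}\right].
\end{equation}
At a critical point $r_e$ of $U$, and in particular at a degenerate horizon, we have $Z=0$. Its radius therefore satisfies
\begin{equation}\label{ext}
f\!\left(\frac\kappa{r_e^2}\right)=\frac{2q^2}{r_e^{2d}} .
\end{equation}

For all the complete solutions of Corollary~\ref{C1} and Theorem~\ref{T3}, $U$ tends to $+\infty$ at both ends. The function $U+m$ does not depend on $m$; call its minimum $m_e$. These solutions are black holes for $m\geq m_e$ and have no horizon for $m<m_e$.

For $k\leq0$, Eq.~\eqref{mono} shows that $U$ has a single critical point. The same holds in the asymptotically flat case (iii), where \eqref{ext} has the unique solution
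\begin{equation}
r_e^2=q^2+|\alpha| .
\end{equation}
In these cases there are exactly two horizons for $m>m_e$, and they merge at $r_e$ when $m=m_e$.

\section{Conclusions and discussion}\label{S7}

The charged black hole of \cite{Nashed} has a quadratic Lagrangian, a tuned cosmological constant and a flat horizon. Theorem~\ref{T1} removes all three restrictions in every dimension $N\geq4$. The step that makes curved horizons tractable is Lemma~\ref{L2}, where a rotation of volume-preserving coincident coordinates solves the connection equation. The resulting family has a GR limit. It contains causally complete spherical black holes of the quadratic theory, and fully complete AdS black holes of bounded curvature in the Born-Infeld theory.

The connections have a limited domain. The spherical one is defined for $v>v_0$, with $v_0$ arbitrary, on radial ranges where $h/r^2$ is bounded above. The hyperbolic one is defined on the full hyperbolic space, and we do not claim that it descends to compact quotients.

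The completeness theorems concern the metric. Each ingoing or outgoing patch carries its own connections, and we have not joined them into one. At a bifurcation surface with $\phi'\neq0$ this is impossible if $\Q$ is kept fixed. There the gradient of $\phi$ vanishes, so a continuous connection would give $P^\alpha{}_{\mu\nu}\partial_\alpha\phi=0$, whereas \eqref{Pterm} and \eqref{comp} require a nonzero angular part. The flat-horizon solution of \cite{Nashed} has the same obstruction.

For $k=1$ the non-metricity does not vanish when $m=q=0$, so the family does not in general contain the maximally symmetric vacuum. The complex branch of \cite{Bahamonde} shares this feature. Finally, we make no claim about dynamical stability. The inner horizons, and the ghost and strong-coupling problems found in $f(\Q)$ cosmology \cite{Gomes}, call for a perturbative study, for which the fields given here provide explicit backgrounds that are smooth at the future horizon.

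\end{document}
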